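\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bs}{\bar{\sigma}}

\begin{document}
\title{Finite-Time Boundary Stabilization of Multidimensional Linear
Hyperbolic Systems with Non-Collinear Velocities via Continuum Backstepping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every system of coupled linear transport PDEs on a bounded
Lipschitz domain of $\R^d$, with nonzero constant velocities and bounded
couplings, can be brought to rest in finite time by a time-invariant linear
state feedback acting on the inflow boundary. Multidimensional backstepping
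designs for such systems have so far required collinear velocities. The result
also holds for a continuum of velocities, and hence for the linear Boltzmann
equation with arbitrarily strong scattering. The proof regards the system as a
continuum of 1-D transport PDEs, of which systems with finitely many components
are piecewise constant instances. The ordering of speeds used in one dimension
is replaced by an ordering of phase space. This leads to a quadratic kernel
equation, which we solve in an algebra of measures. The settling time is
explicit and depends neither on the couplings nor on the number of components.
For radiative transfer in a convex, centrally symmetric domain it equals the
diameter divided by the speed, which we show no control can improve. For
large-scale systems that approach a continuum, the overshoot and the control
effort are bounded independently of the number of components.
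\end{abstract}

\section{Introduction}

\subsection{Motivation}

\IEEEPARstart{C}{oupled} transport equations in several space dimensions
describe neutrons in a reactor, photons in a scattering medium, and linearized
discrete-velocity models of gases \cite{DauLio}. Each component travels in its
own direction and exchanges mass with the others. If the velocities lie in an
open half-space, all mass leaves the domain in finite time. Otherwise the
couplings can return mass indefinitely and make the system unstable. In one
dimension, backstepping removes this instability in finite time, however strong
the couplings are. We ask whether the same is possible in $\R^d$ when the
velocities point in different directions.

\subsection{Literature}

The 1-D theory is well developed
\cite{DiMVaz13,HuDiM16,AurDiM16,CorHuO17,CorNgu19}, including actuation at both
ends \cite{VazKrs16,AurDiM18}; see the survey \cite{HuOli26}. It rests on an
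ordering of the interval and of the speeds. Continua of 1-D hyperbolic PDEs were
introduced in \cite{AllKrs25}. Humaloja and Bekiaris-Liberis \cite{HumBek24}
observed that a large finite system, together with its kernel equations, is an
exact instance of such a continuum with step-function parameters, and used this
to transfer stabilization from the continuum. Their later work \cite{HumBek25}
admits a continuum of inputs at one end of an interval. It assumes ordered
speeds and square integrability of the coupling divided by the speed difference,
which excludes a constant coupling.

In several dimensions, the closest result is due to Belhadjoudja \cite{Bel26}.
It gives finite-time stabilization when all velocity fields are scalar multiples
of one, possibly non-constant, field. The components then share their
characteristic curves, and the problem splits into independent 1-D problems. No
such splitting exists for non-collinear velocities. Lyapunov methods
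\cite{HerThe24,YanYon24} give exponential decay under structural conditions on
the velocities or the couplings. Open-loop exact controllability of the
transport equation with scattering, in sufficiently large time, was obtained in
\cite{KliYam07} by a Carleman estimate. To our knowledge, finite-time
stabilization by feedback has remained open for general couplings, even for
three constant velocities in the plane.

\subsection{Contributions}

We solve this problem for constant velocities in every dimension, with no
smallness or structural condition on the couplings. If the domain lies in a ball
of radius $R$ and the speeds lie in $[c_-,c_+]$, the closed-loop state vanishes
at the time
\begin{equation}\label{eq:Tstar}
T_*=\frac{4R}{c_-}-\frac{2R}{c_+}.
\end{equation}
This time is minimal for radiative transfer in a convex, centrally symmetric
domain.

We follow \cite{HumBek24} in embedding the finite system in a
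continuum through step functions. We measure kernels in $L^2$ with respect to
the ensemble variables. One construction serves all finite systems and
their limits. The proof has three steps. First, we order phase space by the
function $x\cdot\lambda$, where $\lambda$ is the velocity, and admit in the
target system only couplings that do not decrease it. Such a target system
vanishes at $T_*$. Second, we remove all other couplings by a transformation
whose kernel solves a quadratic equation. Third, we solve this equation. Its
linear part is not small, because of resonances. However, two consecutive
flights with different velocities are rarely both resonant, so the square of the
linear part is small. The quantity that measures this is continuous under
step-function approximation, which gives bounds independent of the number of
components.

Some ingredients have precedents. The weight $|x|^2$ that we use is the
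classical Carleman weight for transport \cite{KliYam07}. Keeping a triangular
part of the coupling in the target system, at the price of nonlinear kernel
equations, appears in one dimension in \cite{AurDiM16,AurDiM18}. The gain from
distinct velocities is related to velocity averaging \cite{GLPS88}, although we
use no averaging lemma.

\subsection{Organization}

Sections~\ref{sec:n} and~\ref{sec:inf} introduce the finite system and the
continuum. Section~\ref{sec:stab} contains the main result and its proof.
Section~\ref{sec:ex} treats radiative transfer and the minimal time, and
Section~\ref{sec:lim} treats large numbers of components.
Section~\ref{sec:conc} discusses what remains open.

\subsection{Notation}

Throughout, $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain with
outer unit normal $\nu$, and $|x|<R$ on $\Omega$. We set $Y=[0,1]$,
$Z=\Omega\times Y$, and $X=L^2(Z;\R)$. Points of $Z$ are written $z=(x,y)$ and
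$z'=(\xi,y')$. We abbreviate $\lambda(y),\lambda(y'),\lambda(y'')$ to
$\lambda,\lambda',\lambda''$. The total variation of a signed measure $F$ is
$|F|$. We write $g_+=\max\{g,0\}$ and use the same symbol for a bounded function
and for multiplication by it.

\section{Large-Scale Systems of Transport PDEs in Several Dimensions}
\label{sec:n}

For $i=1,\ldots,n$ and $x\in\Omega$, consider
\begin{subequations}\label{eq:n}
\begin{align}
u^i_t+\lambda_i\cdot\nabla u^i
&=a_i(x)u^i+\frac1n\sum_{j=1}^n\sigma_{i,j}(x)u^j,\\
u^i(t,x)&=U^i(t,x),\quad x\in\partial\Omega,\ \lambda_i\cdot\nu(x)<0,
\end{align}
\end{subequations}
where the $U^i$ are the inputs. The squared norm of the state is
$n^{-1}\sum_i\|u^i\|_{L^2(\Omega)}^2$.

\begin{assumption}\label{ass:n}
The vectors $\lambda_i\in\R^d$ are nonzero, the functions $a_i,\sigma_{i,j}$ are
bounded and Borel, and $\sigma_{i,j}=0$ whenever $\lambda_i=\lambda_j$.
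\end{assumption}

\begin{remark}
The last condition entails no loss of generality. The term $\sigma_{i,i}/n$ can
be added to $a_i$. If several components share a velocity, their mutual coupling
is a linear ODE along each chord of $\Omega$ in that direction. Multiplying by
the inverse of its fundamental matrix, normalized at the entry point, removes
this coupling. This change of variables is boundedly invertible and leaves the
inputs unchanged.
\end{remark}

\section{A Continuum of 1-D Transport PDEs}\label{sec:inf}

The continuum counterpart of \eqref{eq:n} is
\begin{equation}\label{eq:inf}
u_t+\lambda(y)\cdot\nabla u=a(x,y)u+Su,\qquad u|_{\Gamma}=U,
\end{equation}
where $(Su)(x,y)=\int_Y\sigma(x,y,y')u(x,y')dy'$ and
\[
\Gamma=\{(x,y)\in\partial\Omega\times Y:\lambda(y)\cdot\nu(x)<0\}.
\]
We equip $\Gamma$ with the measure $d\gamma=|\lambda\cdot\nu|\,dS(x)\,dy$, where
$dS(x)$ is surface measure.

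\begin{assumption}\label{ass:inf}
The functions $\lambda,a,\sigma$ are Borel, $a$ is bounded, and
$0<c_-\le|\lambda(y)|\le c_+$. Moreover, $|\sigma(x,y,y')|\le\bs(y,y')$ for some
$\bs\in L^2(Y^2)$ that vanishes almost everywhere on
$\{\lambda(y)=\lambda(y')\}$.
\end{assumption}

Let $I_i=((i-1)/n,i/n]$. As in \cite{HumBek24}, we set $\lambda=\lambda_i$,
$a=a_i$, $u=u^i$, $U=U^i$ for $y\in I_i$, and $\sigma=\sigma_{i,j}$ on
$I_i\times I_j$. This identifies \eqref{eq:n} isometrically with the restriction
of \eqref{eq:inf} to step functions in $y$, and Assumption~\ref{ass:n} implies
Assumption~\ref{ass:inf}.

For $z=(x,y)$ write $z_t=(x+t\lambda(y),y)$. For $\gamma\in\Gamma$ let
$\ell(\gamma)\le 2R/c_-$ be the first positive time at which $\gamma_s$ leaves
$Z$. By the area formula, $(\gamma,s)\mapsto\gamma_s$ identifies
$\{0<s<\ell(\gamma)\}$ with $Z$ up to null sets, with $dx\,dy=ds\,d\gamma$. In
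these coordinates $\lambda\cdot\nabla=\partial_s$. Thus \eqref{eq:inf} is a
continuum of 1-D transport PDEs, indexed by $\gamma$ and coupled wherever two
chords cross. Set
\[
\W=\{u\in X:\partial_su\in X,\ u|_\Gamma\in L^2(\Gamma)\},
\]
where $u|_\Gamma$ is the value at $s=0$. The operator $A_0=-\partial_s$ with
domain $D(A_0)=\{u\in\W:u|_\Gamma=0\}$ generates the contraction semigroup
$E(t)$ of shifts along the chords with zero inflow. Its adjoint is $\partial_s$
with zero value at $s=\ell(\gamma)$. For $\varphi\in D(A_0^*)$ we have
$\varphi\in\W$ and
\begin{equation}\label{eq:green}
2\langle\varphi,\partial_s\varphi\rangle=-\|\varphi|_\Gamma\|^2_{L^2(\Gamma)}.
\end{equation}
For $u_0\in X$ and $U\in L^2_{\rm loc}([0,\infty);L^2(\Gamma))$, the solution of
\eqref{eq:inf} is the unique $u\in C([0,\infty);X)$ with
\[
u(t)=E(t)u_0+\Phi_tU+\int_0^tE(t-r)(a+S)u(r)\,dr.
\]
Here $(\Phi_tU)(\gamma_s)=U(t-s,\gamma)$ for $s<t$, and zero otherwise. Since
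$\|\Phi_tU\|\le\|U\|_{L^2((0,t)\times\Gamma)}$, existence, uniqueness, and
continuous dependence on $(u_0,U)$ follow by successive approximations.

\section{Finite-Time Stabilization via Continuum Backstepping}\label{sec:stab}

\subsection{Statement of the Main Result}

In several dimensions the backstepping kernels have singular parts, so we treat
them as measures. A \emph{kernel} is a finite signed Borel measure $F$ on
$Z\times Z$ that has a \emph{majorant}. By this we mean a nonnegative
$k\in L^2(Y^2)$ such that the images of $|F|$ under both
\[
(z,z')\mapsto(x,y,y')\quad\text{and}\quad(z,z')\mapsto(\xi,y,y')
\]
are bounded by $k(y,y')$ times Lebesgue measure. We let $\|F\|$ be the infimum
of $\|k\|_{L^2}$ over all majorants. A kernel acts on $X$ through
$\langle\varphi,Fw\rangle=\int\varphi(z)w(z')\,dF$. By
Proposition~\ref{prop:alg}, the kernels form a Banach algebra under composition,
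and $\|F\|$ dominates the operator norm. The operator $S$ is a kernel carried by
$\{x=\xi\}$, with majorant $\bs$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:inf}, there is a kernel $L$, with $I-L$ boundedly
invertible on $X$, such that the control law
\begin{equation}\label{eq:U}
U(t)=\big(Lu(t)\big)\big|_\Gamma
\end{equation}
has the following properties.
\begin{enumerate}
\item The closed-loop operator $\mathcal A=-\lambda\cdot\nabla+a+S$, with domain
\[
D(\mathcal A)=\{u\in\W:Lu\in\W,\ u|_\Gamma=(Lu)|_\Gamma\},
\]
generates a strongly continuous semigroup on $X$.
\item The map $u_0\mapsto U$ extends from $D(\mathcal A)$ to a bounded map
$X\to L^2((0,\infty)\times\Gamma)$, and $u(t)=e^{t\mathcal A}u_0$ is the
solution of \eqref{eq:inf} with this input.
\item For every $u_0\in X$, we have $u(t)=0$ for all $t\ge T_*$, with $T_*$
given by \eqref{eq:Tstar}.
\end{enumerate}
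For step-function parameters, $L$ and $e^{t\mathcal A}$ preserve step functions.
Hence the same conclusions hold for \eqref{eq:n} under Assumption~\ref{ass:n},
for every $n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof rests on Lemmas~\ref{lem:target}--\ref{lem:ker}. We choose the unit of
time so that $2R/c_-=1$. Then $\ell\le1$, and $E(t)=0$ for $t\ge1$. Define
\[
m(z)=x\cdot\lambda(y),\qquad b(\gamma_s)=\int_0^sa(\gamma_r)\,dr,
\]
and $M=\exp(b+\tau|x|^2/2)$, where $\tau>0$ is a design parameter. Since
$\partial_s|x|^2=2m$, the function $\tilde u=M^{-1}u$ satisfies
\begin{equation}\label{eq:norm}
\tilde u_t=(-\partial_s-\tau m+\tilde S)\tilde u,\qquad \tilde S=e^{-b}Se^{b}.
\end{equation}
The operator $\tilde S$ does not depend on $\tau$, because $S$ is local in $x$.
It has the majorant $e^{2\|a\|_\infty}\bs$. For the rest of this subsection,
$S$ and $\bs$ denote $\tilde S$ and this majorant.

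We seek a transformation $\tilde u=(I+K)w$ from the target system
\begin{equation}\label{eq:target}
w_t=(A_0-\tau m+N)w,
\end{equation}
where $K$ and $N$ are kernels. On $Z\times Z$ define
\[
g(z,z')=m(z)-m(z'),\qquad \beta=|\lambda|^2-|\lambda'|^2,
\]
so that $g(z_t,z'_t)=g(z,z')+t\beta$. We first identify the couplings that may
stay in the target system.

\begin{lemma}\label{lem:target}
If the kernel $N$ is carried by $\{g\ge0\}$, then the semigroup of
\eqref{eq:target} vanishes for $t\ge T_*$.
\end{lemma}

\begin{proof}
Let
\[
h(z)=\int_{-Rc_+}^{m(z)}\frac{dr}{\max\{c_-^2,r^2/R^2\}}.
\]
The integral over all of $[-Rc_+,Rc_+]$ equals $T_*$, so $0<h<T_*$ on $Z$. Since
$\partial_sm=|\lambda|^2$ and $|m|\le R|\lambda|$, we have $\partial_sh\ge1$.
Let $X_t$ be the closed subspace of functions that vanish on $\{h<t\}$. Then
$E(r)X_t\subset X_{t+r}$. Multiplication by $m$ preserves $X_t$. So does $N$,
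because $h(z)\ge h(z')$ on $\{g\ge0\}$. Hence every term of the Dyson--Phillips
series \cite[Thm III.1.10]{EngNag} for \eqref{eq:target} at time $t$ maps
$X=X_0$ into $X_t$. Finally, $X_t=\{0\}$ for $t\ge T_*$.
\end{proof}

Next we solve the linear equation that removes all other couplings. For a kernel
$F$ and $t\ge0$, set $F^{[t]}=E(t)^*FE(t)$. As a measure, $F^{[t]}$ is the image
of $F$ under $(z,z')\mapsto(z_{-t},z'_{-t})$, after discarding the pairs for
which either path leaves $Z$. Every majorant of $F$ is a majorant of $F^{[t]}$.
Moreover, $(F^{[t]})^{[r]}=F^{[t+r]}$, and
$(\phi F)^{[t]}=\phi(z_t,z'_t)F^{[t]}$ for bounded Borel functions $\phi$.
Define
\begin{align}
e_t(z,z')&=\exp\Big(-\tau\int_0^t|g+r\beta|\,dr\Big),\\
\G F&=-\int_0^1e_t\,(\mathbf 1_{\{g<0\}}F)^{[t]}\,dt,\label{eq:G}\\
\cP F&=\mathbf 1_{\{g\ge0\}}F-2\tau g_+\,\G F,\label{eq:P}
\end{align}
where integrals of measures are taken setwise. We use the inequality
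\begin{equation}\label{eq:aff}
\int_0^t|g+r\beta|\,dr\ge\frac t4\big(|g|+|g+t\beta|\big).
\end{equation}
To verify it, let $p=|g|$ and $q=|g+t\beta|$. The integral equals $t(p+q)/2$ if
there is no change of sign, and $t(p^2+q^2)/(2(p+q))$ otherwise.

\begin{lemma}\label{lem:lin}
For every kernel $F$, we have $\|\G F\|\le\|F\|$ and $\|\cP F\|\le5\|F\|$. The
kernel $\cP F$ is carried by $\{g\ge0\}$, and
\begin{equation}\label{eq:Pb}
|\cP F|\le|F|+\int_0^1\rho_t\,|F|^{[t]}dt,
\end{equation}
where $\rho_t(y,y')=2\tau|\beta|t\,e^{-\tau|\beta|t^2/4}$ satisfies
$\int_0^1\rho_t\,dt\le4$. Moreover, $K=\G F$ maps $D(A_0)$ into $D(A_0^*)$, and
on $D(A_0)$
\begin{equation}\label{eq:hom}
\partial_sK+KA_0+\tau(mK-Km)=F-\cP F.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\G$ follows from $0<e_t\le1$, and the support of $\cP F$ is clear
from \eqref{eq:P}. The measure $g_+(\mathbf 1_{\{g<0\}}F)^{[t]}$ is carried by
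$\{g>0>g+t\beta\}$. On this set $g+|g+t\beta|=t|\beta|$, so \eqref{eq:aff} gives
$2\tau g_+e_t\le\rho_t$. This proves \eqref{eq:Pb}. As $\rho_t$ depends only on
$(y,y')$, a majorant $k$ of $F$ gives the majorant $5k$ of $\cP F$.

Let $F_-=\mathbf 1_{\{g<0\}}F$. Substituting \eqref{eq:G} and changing the order
of integration, we obtain
\begin{align*}
&\int_0^1(\tau|g|K)^{[r]}dr\\
&=-\int_0^1\Big(\int_0^t\tau|g+r\beta|\,
e^{-\tau\int_r^t|g+r'\beta|dr'}dr\Big)F_-^{[t]}dt\\
&=-\int_0^1(1-e_t)F_-^{[t]}dt.
\end{align*}
Hence $K=-\int_0^1H^{[t]}dt$ with $H=F_-+\tau|g|K$. By
Proposition~\ref{prop:syl}, $K$ maps $D(A_0)$ into $D(A_0^*)$ and
$\partial_sK+KA_0=H$. The kernel of $mK-Km$ is $gK$, and
$H+\tau gK=F_-+2\tau g_+K=F-\cP F$.
\end{proof}

The map $\G$ need not be small for large $\tau$. For instance, if all speeds are
equal, then $e_t=1$ on the resonant set $\{g=0\}$. The next lemma shows that
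$\G$ does become small when it is combined with a change of velocity. Define
\begin{equation}\label{eq:eps}
\theta(y,y')=\min\big\{1,(\tau|\lambda-\lambda'|^2)^{-1/3}\big\},\quad
\varepsilon=\|\theta\bs\|_{L^2(Y^2)}.
\end{equation}
By Assumption~\ref{ass:inf} and dominated convergence, $\varepsilon\to0$ as
$\tau\to\infty$.

\begin{lemma}\label{lem:small}
For every kernel $F$,
\begin{subequations}
\begin{align}
\|\G S\|&\le49\,\varepsilon,\label{eq:s1}\\
\|\G(S\,\G F)\|&\le100\,\varepsilon\|F\|,\label{eq:s2}\\
\|\G((\G F)\,\cP S)\|&\le500\,\varepsilon\|F\|.\label{eq:s3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar estimate.} For $\lambda_1,\lambda_2\in\R^d$, let
$\omega=\lambda_1-\lambda_2$, $\beta_0=|\lambda_1|^2-|\lambda_2|^2$, and
$\theta=\min\{1,(\tau|\omega|^2)^{-1/3}\}$. Set
\[
J(\Delta)=\exp\Big(-\frac\tau8\big(\theta|\Delta|+\theta^2|\beta_0|\big)\Big).
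\]
We claim that, for $\alpha\in\{\pm\lambda_1\cdot\omega,\pm\lambda_2\cdot\omega\}$
and all $c\in\R$,
\begin{equation}\label{eq:J}
\int_0^1J(\alpha t+c)\,dt\le48\,\theta.
\end{equation}
This is trivial if $\theta=1$. Otherwise $\tau|\omega|^2=\theta^{-3}$. The
identities $2\lambda_1\cdot\omega=\beta_0+|\omega|^2$ and
$2\lambda_2\cdot\omega=\beta_0-|\omega|^2$ give
$2|\alpha|+|\beta_0|\ge|\omega|^2$. If $|\beta_0|\ge|\omega|^2/3$, then
$J\le e^{-1/(24\theta)}\le24\theta$. If not, then $|\alpha|\ge|\omega|^2/3$, and
the integral is at most $16/(\tau\theta|\alpha|)\le48\theta^2$.

\emph{Step 2: one flight.} Put $\bar\G F=\int_0^1e_t|F|^{[t]}dt$, so that
$|\G F|\le\bar\G F$. Fix $y,y'$, and use Step~1 with
$(\lambda_1,\lambda_2)=(\lambda,\lambda')$. The measure $|S|^{[t]}$ is dominated
by the image of $\bs\,dq$ under $q\mapsto(x,\xi)=(q-t\lambda,q-t\lambda')$. At
such a point $g+t\beta=q\cdot\omega$, so
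\[
|g|+|g+t\beta|\ge\max\{|q\cdot\omega|,t|\beta|\}.
\]
By \eqref{eq:aff}, $e_t\le J(q\cdot\omega)$ for $t\ge\theta$. For fixed $x$ we
have $q=x+t\lambda$, and for fixed $\xi$ we have $q=\xi+t\lambda'$. In both
cases \eqref{eq:J} gives $\int_0^1e_t\,dt\le49\theta$. Thus $49\theta\bs$ is a
majorant of $\G S$, which proves \eqref{eq:s1}.

\emph{Step 3: two flights.} Fix $r\ge0$. Let $Q$ be a nonnegative kernel with
majorant $k_Q$, carried by $\{x+r\lambda=\xi+r\lambda'\}$, and let $k$ be a
majorant of $F$. We show that $\bar\G(Q\,\bar\G F)$ has the majorant
\begin{equation}\label{eq:two}
100\int_Y(\theta k_Q)(y,y'')\,k(y'',y')\,dy''.
\end{equation}
Fix $y,y'',y'$, and use Step~1 with
$(\lambda_1,\lambda_2)=(\lambda,\lambda'')$. By the product formula
\eqref{eq:prod}, the contribution of $y''$ is an integral over $t,t'\in(0,1)$ of
weighted images of $|F_{y'',y'}|(dx^\circ,d\xi^\circ)$. The image point
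$(x,\xi)$ is given by
\begin{align*}
q''&=x^\circ-t'\lambda'',& q&=q''-r\omega,& x&=q-t\lambda,\\
\xi_1&=\xi^\circ-t'\lambda',& \xi&=\xi_1-t\lambda',
\end{align*}
and the weight is at most $k_Q(y,y'')P$, where
\[
P=e_t\big((x,y),(\xi,y')\big)\,e_{t'}\big((q'',y''),(\xi_1,y')\big)\le1.
\]
Each factor of $P$ contains the integral of the modulus of an affine function.
The first function ends at $q\cdot\lambda-\xi_1\cdot\lambda'$, and the second
starts at $q''\cdot\lambda''-\xi_1\cdot\lambda'$. These values differ by
\[
\Delta=q\cdot\lambda-q''\cdot\lambda''
=q\cdot\omega-r\,\omega\cdot\lambda''=q''\cdot\omega-r\,\omega\cdot\lambda.
\]
The slopes of the two functions differ by $\beta_0=|\lambda|^2-|\lambda''|^2$.
Hence, for $t,t'\ge\theta$, the moduli of their four endpoint values add up to
at least $\max\{|\Delta|,\theta|\beta_0|\}$. By \eqref{eq:aff},
\begin{equation}\label{eq:Pw}
P\le\mathbf 1_{\{t<\theta\}}+\mathbf 1_{\{t'<\theta\}}+J(\Delta).
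\end{equation}

Consider the $x$-marginal. For fixed $t,t'$, the point $x$ is a translate of
$x^\circ$, whose marginal density is at most $k(y'',y')$. In terms of $x$, we
have $\Delta=(\lambda\cdot\omega)t+c(x)$. By \eqref{eq:J}, the right side of
\eqref{eq:Pw} has integral at most $50\theta$ over $(t,t')$. The $x$-marginal
density is therefore at most $50\theta k_Qk$.

Consider the $\xi$-marginal, and use the variables $s=t+t'\in(0,2)$ and $t'$.
Then $\xi=\xi^\circ-s\lambda'$ does not depend on $t'$, while
$\Delta=-(\lambda''\cdot\omega)t'+c(x^\circ)$. Integrating \eqref{eq:Pw} over
$t'$ gives at most $50\theta$, uniformly in $x^\circ$ and $s$. Integrating next
against $|F_{y'',y'}|$ and over $s$ gives a density of at most
$100\theta k_Qk$. This proves \eqref{eq:two}, and the choice $Q=|S|$, $r=0$
gives \eqref{eq:s2}.

\emph{Step 4: transposition.} Exchanging $z$ and $z'$ reverses products,
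commutes with $\bar\G$, and preserves the support condition on $Q$. Hence
$\bar\G((\bar\G F)Q)$ has the majorant
$100\int k(y,y'')(\theta k_Q)(y'',y')dy''$. We apply this to $Q=|S|$ and to
$Q=\rho_r|S|^{[r]}$, and integrate over $r$. By \eqref{eq:Pb},
$\G((\G F)\cP S)$ has the majorant $500\int k(y,y'')(\theta\bs)(y'',y')dy''$.
This proves \eqref{eq:s3}.
\end{proof}

We can now solve the kernel equation for couplings of any size.

\begin{lemma}\label{lem:ker}
Let $\Sigma=\|\bs\|_{L^2(Y^2)}$, and choose $\tau$ so that
\begin{equation}\label{eq:cond}
(1+\Sigma)^3\varepsilon<10^{-7}.
\end{equation}
Then there are kernels $F,K,N$ satisfying
\begin{equation}\label{eq:ker}
F=S+SK-KN,\qquad K=\G F,\qquad N=\cP F,
\end{equation}
with $\|K\|\le1/2$ and $\|F\|\le\Sigma+1$.
\end{lemma}

\begin{proof}
Write $F=S+D$ and $\Lambda D=S\,\G D-(\G D)\cP S$. Then \eqref{eq:ker} reads
\begin{equation}\label{eq:fix}
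(I-\Lambda)D=\Lambda S-(\G S+\G D)\,\cP D.
\end{equation}
Lemmas~\ref{lem:lin} and~\ref{lem:small} give
$\|\Lambda D\|\le6\Sigma\|\G D\|$ and
$\|\G\Lambda D\|\le600\varepsilon\|D\|$. Consequently,
\[
\|\Lambda S\|\le294\Sigma\varepsilon,\qquad
\|\Lambda^2\|\le3600\Sigma\varepsilon\le\tfrac12.
\]
Thus $(I-\Lambda)^{-1}=(I+\Lambda)(I-\Lambda^2)^{-1}$ exists and has norm at
most $B=12(1+\Sigma)$. Let $\Psi(D)$ be $(I-\Lambda)^{-1}$ applied to the right
side of \eqref{eq:fix}, and let $\varrho=600B\Sigma\varepsilon$. Then
$\|\Psi(0)\|\le\varrho/2$. On the ball $\|D\|\le\varrho$, the Lipschitz constant
of $\Psi$ is at most
\[
B(245\varepsilon+10\varrho)\le10^6(1+\Sigma)^3\varepsilon<\tfrac12.
\]
So $\Psi$ is a contraction of this ball into itself, and its fixed point solves
\eqref{eq:fix}. Finally, $\|K\|\le49\varepsilon+\varrho\le1/2$ and
$\|F\|\le\Sigma+\varrho\le\Sigma+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
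Take $F,K,N$ from Lemma~\ref{lem:ker}. Since $\|K\|\le1/2$, the operator $I+K$
is invertible, and $\tilde L=K(I+K)^{-1}$ is a kernel with
$I-\tilde L=(I+K)^{-1}$. Set $L=M\tilde LM^{-1}$. Both $M$ and $M^{-1}$ preserve
$\W$, and they act on traces as bounded multiplications. It therefore suffices
to prove the theorem for \eqref{eq:norm} and $\tilde L$. We denote the
corresponding closed-loop operator by $\tilde{\mathcal A}$.

If $\tilde u\in D(\tilde{\mathcal A})$, then $w=(I-\tilde L)\tilde u$ lies in
$\W$ and has zero trace, so $w\in D(A_0)$. Conversely, let $w\in D(A_0)$ and
$\tilde u=(I+K)w$. Then $\tilde L\tilde u=Kw\in D(A_0^*)\subset\W$ by
Lemma~\ref{lem:lin}, so $\tilde u\in D(\tilde{\mathcal A})$. Hence
$D(\tilde{\mathcal A})=(I+K)D(A_0)$. On $D(A_0)$, \eqref{eq:hom} and
\eqref{eq:ker} give
\begin{align*}
&(-\partial_s-\tau m+S)(I+K)-(I+K)(A_0-\tau m+N)\\
&\qquad=-(F-N)+(S+SK-KN)-N=0.
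\end{align*}
Thus $\tilde{\mathcal A}$ is similar to $A_0-\tau m+N$, which is a bounded
perturbation of $A_0$. This proves 1), and Lemma~\ref{lem:target} gives 3).

For 2), let $w$ solve \eqref{eq:target} with $w(0)\in D(A_0)$, and put
$\varphi=Kw$. The input is $\varphi|_\Gamma$. By \eqref{eq:hom},
$\varphi_t+\partial_s\varphi=Vw$ with the bounded operator $V=F-N-\tau mK+KN$.
By \eqref{eq:green},
\[
\frac{d}{dt}\|\varphi\|^2
=\|\varphi|_\Gamma\|^2_{L^2(\Gamma)}+2\langle\varphi,Vw\rangle.
\]
Since $w(t)=0$ for $t\ge T_*$, integration yields
$\int_0^\infty\|\varphi|_\Gamma\|^2dt\le C\|w(0)\|^2$. Integration along
characteristics shows that these classical orbits solve the plant with this
input. Density and continuous dependence extend both statements to all of $X$.

Suppose finally that the parameters are step functions. The kernels of the form
\[
\sum_{i,j}F_{i,j}(dx,d\xi)\,\mathbf 1_{I_i}(y)\mathbf 1_{I_j}(y')\,dy\,dy'
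\]
form a closed subalgebra that contains $S$ and is invariant under $\G$ and
$\cP$. The iteration of Lemma~\ref{lem:ker}, started at $D=0$, stays in this
subalgebra. Hence $K,N,L$ belong to it. These operators, as well as $E(t)$, $m$,
and $M$, preserve step functions, and so does $e^{t\mathcal A}$.
\end{proof}

\begin{remark}\label{rem:const}
The proof gives
\begin{equation}\label{eq:cost}
\sup_{t\ge0}\|u(t)\|+\|U\|_{L^2((0,\infty)\times\Gamma)}\le C\|u_0\|,
\end{equation}
where $C$ depends only on $R$, $c_\pm$, upper bounds for $\|a\|_\infty$ and
$\Sigma$, and a value of $\tau$ that satisfies \eqref{eq:cond}.
\end{remark}

\subsection{Boundedness of the Control Gain}

In Theorem~\ref{thm:main}, the trace in \eqref{eq:U} is defined on a dense
domain and yields an $L^2$ input for every initial state. On polytopes, a
transversality condition makes the gain a bounded operator, as it is in one
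dimension. The proof is given in Appendix~\ref{app:bd}.

\begin{proposition}\label{prop:bd}
Let Assumption~\ref{ass:inf} hold, and let $\Omega$ be a polytope. Suppose that,
for the normal $\nu$ of each face, the function
\begin{equation}\label{eq:trans}
\bs(y,y')\,|(\lambda-\lambda')\cdot\nu|^{-1/2},
\end{equation}
taken to be zero where $\bs=0$, defines a bounded integral operator on $L^2(Y)$.
Then $u\mapsto(Lu)|_\Gamma$ extends from $D(\mathcal A)$ to a bounded operator
$\mathcal K:X\to L^2(\Gamma)$. For every $u_0\in X$, the function
$e^{t\mathcal A}u_0$ is the only solution of \eqref{eq:inf} with
$U(t)=\mathcal Ku(t)$.
\end{proposition}

For \eqref{eq:n}, the condition says that no face is parallel to the difference
of two coupled velocities.

\section{Example: Radiative Transfer in Minimal Time}\label{sec:ex}

We first show that, in the continuum, no coupling allows a control to act faster
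than the longest free flight.

\begin{proposition}\label{prop:low}
Let Assumption~\ref{ass:inf} hold, and let
$0<T<\operatorname{ess\,sup}_\Gamma\ell$. Then some $u_0\in X$ cannot be steered
to $u(T)=0$ by any $U\in L^2((0,T)\times\Gamma)$.
\end{proposition}

\begin{proof}
Suppose that every $u_0$ can be steered to zero. By the closed graph theorem,
the control of least norm depends boundedly on $u_0$. The resulting solutions
satisfy $\sup_{t\le T}\|u(t)\|\le C\|u_0\|$. For each $j$ there is an interval
$Y_j\subset Y$ of length $1/j$ such that the set
\[
Z_j=\{\gamma_s:\ y\in Y_j,\ 0<s<\ell(\gamma)-T\}
\]
has positive measure. Let $u_0$ be a unit vector supported in $Z_j$.
Characteristics that start in $Z_j$ do not meet the boundary up to time $T$.
Hence $u(T)=0$ implies, on $Z_j$,
\[
u_0(z)=-\int_0^Te^{-\int_0^ta(z_r)dr}\,(Su(t))(z_t)\,dt.
\]
This gives $1\le CTe^{T\|a\|_\infty}\|\bs\|_{L^2(Y_j\times Y)}$, which fails for
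large $j$.
\end{proof}

Now let $d\ge2$, and let $\lambda$ map Lebesgue measure on $Y$ to the uniform
probability measure on the sphere of radius $c$. Then \eqref{eq:inf} is the
radiative transfer, or one-speed neutron transport, equation. The set
$\{\lambda=\lambda'\}$ is null, so Assumption~\ref{ass:inf} holds for all
bounded $a$ and $\sigma$. This includes isotropic scattering of any strength.
Theorem~\ref{thm:main} gives $T_*=2R/c$.

Suppose that $\Omega$ is convex and symmetric about the origin, and take
$R=\sup_\Omega|x|$. Chords of length close to $2R$ form a set of positive
measure, so
\[
T_*=\frac{\operatorname{diam}\Omega}{c}=\operatorname*{ess\,sup}_\Gamma\ell.
\]
By Proposition~\ref{prop:low}, the feedback \eqref{eq:U} attains the minimal
null control time, for every such $a$ and $\sigma$.

If $d=3$, then $\lambda\cdot\nu$ is uniformly distributed on $[-c,c]$ for each
unit vector $\nu$. The function \eqref{eq:trans} then has bounded row and column
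integrals, and Schur's test applies. In a rectangular box, the minimal time is
therefore attained with a bounded gain.

\section{The Limiting Case $n\to\infty$}\label{sec:lim}

The time $T_*$ does not depend on $n$. The constant in \eqref{eq:cost} might
still grow with $n$, since the velocities come arbitrarily close to one another.
Proximity to a continuum rules this out.

\begin{theorem}\label{thm:unif}
Consider a sequence of systems \eqref{eq:n} that satisfy
Assumption~\ref{ass:n}, with common bounds $c_\pm$ on the speeds and a common
bound on the $|a_i|$. Let $\lambda^n$ and $\bs^n$ be the step functions with
values $\lambda_i$ and $\sup_x|\sigma_{i,j}(x)|$. Suppose that
$\lambda^n\to\lambda$ in measure and $\bs^n\to\bs$ in $L^2(Y^2)$, where $\bs=0$
almost everywhere on $\{\lambda=\lambda'\}$. Then the control laws of
Theorem~\ref{thm:main} can be chosen so that \eqref{eq:cost} holds with $C$
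independent of $n$.

If the actual coupling differs from the one used in the design by an operator of
norm $\delta\le1$, then the same control laws give
\[
\|u(jT_*)\|\le(C'\delta)^j\|u_0\|,\qquad j=1,2,\ldots,
\]
with $C'$ independent of $n$.
\end{theorem}

\begin{proof}
In the normalization \eqref{eq:norm}, use the common bound on the $|a_i|$ for
all majorants. Choose $\tau$ so that the continuum data $(\lambda,\bs)$ satisfy
\eqref{eq:cond}. For this $\tau$, $\theta$ is a bounded continuous function of
$\lambda-\lambda'$. Hence the values of $\varepsilon$ and $\Sigma$ for the $n$th
system converge to those of the continuum, and \eqref{eq:cond} holds with the
same $\tau$ for all large $n$. Remark~\ref{rem:const} gives a common constant
for these $n$, and Theorem~\ref{thm:main} covers the finitely many others.

An error $\Delta S$ in the coupling is a bounded perturbation of $\mathcal A$.
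Since $e^{T_*\mathcal A}=0$,
\[
e^{T_*(\mathcal A+\Delta S)}
=\int_0^{T_*}e^{(T_*-t)\mathcal A}\,\Delta S\,e^{t(\mathcal A+\Delta S)}dt.
\]
The norm of this operator is at most $T_*C^2e^{CT_*}\delta$.
\end{proof}

For example, the theorem applies to the planar discrete-ordinate systems with
$\lambda_i=c(\cos\frac{2\pi i}{n},\sin\frac{2\pi i}{n})$ and any fixed constant
coupling. All of them are brought to rest at time $2R/c$, with overshoot and
control effort bounded uniformly in $n$.

\section{Conclusions and Discussion}\label{sec:conc}

Finite-time backstepping does not require collinear velocities. For constant
velocities, an ordering of phase space replaces the ordering of speeds, and one
continuum kernel equation covers both finite systems and kinetic equations.

Several questions are not settled here. We actuate the whole inflow boundary.
Our estimates use straight characteristics, so the non-constant collinear fields
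of \cite{Bel26} are not covered, and non-constant, non-collinear fields remain
open. We have shown that $T_*$ is minimal only in the setting of
Section~\ref{sec:ex}, and that the gain is bounded only under the hypotheses of
Proposition~\ref{prop:bd}. Finally, our controllers for \eqref{eq:n} use the
exact velocities of the finite system. It is natural to ask whether the kernel
of the limiting continuum can be sampled instead, as is done in one dimension in
\cite{HumBek24}.

\appendices

\section{Technical Propositions}

The following two facts are standard. We include proofs in the form used above.

\begin{proposition}\label{prop:alg}
The kernels form a Banach space, and a kernel $F$ defines an operator on $X$ of
norm at most $\|F\|$. If $F_1,F_2$ have majorants $k_1,k_2$, then their product
is a kernel with $|F_1F_2|\le|F_1||F_2|$ and with majorant
$\int_Yk_1(y,y'')k_2(y'',y')dy''$. In particular,
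$\|F_1F_2\|\le\|F_1\|\|F_2\|$.
\end{proposition}

\begin{proof}
An absolutely convergent series of kernels converges in total variation, and the
majorants of its terms add. This gives completeness. By the disintegration
theorem \cite{Kal02}, $F=F_{y,y'}(dx,d\xi)\,dy\,dy'$, where both marginals of
$|F_{y,y'}|$ have density at most $k(y,y')$. Disintegrating once more,
\[
F_{y,y'}(dx,d\xi)=F_{y,y'}(dx\,|\,\xi)\,d\xi=F_{y,y'}(d\xi\,|\,x)\,dx.
\]
The conditional measures are Borel in all parameters and have total variation at
most $k(y,y')$. The Cauchy--Schwarz inequality gives
\[
\int|\varphi(x,y)w(\xi,y')|\,d|F_{y,y'}|
\le k(y,y')\|\varphi(\cdot,y)\|\|w(\cdot,y')\|,
\]
and integration over $y,y'$ yields the operator bound. By Fubini's theorem, the
operator product is represented by
\begin{multline}\label{eq:prod}
(F_1F_2)_{y,y'}(dx,d\xi)\\
=\int_Y\int_\Omega(F_1)_{y,y''}(dx\,|\,q)\,(F_2)_{y'',y'}(d\xi\,|\,q)\,dq\,dy''.
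\end{multline}
Taking total variations and integrating out either $\xi$ or $x$ gives the
remaining claims.
\end{proof}

\begin{proposition}\label{prop:syl}
Let $H$ be a bounded operator on $X$, and let
$K=-\int_0^\infty E(t)^*HE(t)\,dt$. Then $KD(A_0)\subset D(A_0^*)$, and
$A_0^*K+KA_0=H$ on $D(A_0)$.
\end{proposition}

\begin{proof}
The integrand vanishes for large $t$, and
$E(t)^*KE(t)-K=\int_0^tE(r)^*HE(r)\,dr$. We test this identity with
$\varphi,w\in D(A_0)$ and differentiate at $t=0$. The result is
$\langle A_0\varphi,Kw\rangle=\langle\varphi,Hw-KA_0w\rangle$, which is the
claim.
\end{proof}

\section{Proof of Proposition~\ref{prop:bd}}\label{app:bd}

We use the normalization of Section~\ref{sec:stab}. It suffices to prove
\begin{equation}\label{eq:trb}
\|(Kw_0)|_\Gamma\|_{L^2(\Gamma)}\le C\|w_0\|,\qquad w_0\in D(A_0).
\end{equation}
Indeed, $\mathcal K$ then exists, and $U(t)=\mathcal Ke^{t\mathcal A}u_0$ by
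density. The difference $u$ of two closed-loop solutions with the same initial
state satisfies $\|u(t)\|^2\le C\int_0^t\|u(r)\|^2dr$ on bounded intervals, and
so it vanishes.

Let $\bar K=\int_0^1|F|^{[t]}dt\ge|K|$. For $w_0\in D(A_0)$ we have
$|w_0|\in D(A_0)$ and $|Kw_0|\le\bar K|w_0|$. We may therefore replace $K$ by
$\bar K$ in \eqref{eq:trb} and assume that $w_0\ge0$. Put
\[
w(t)=e^{t(A_0+|N|)}w_0\ge0,\qquad\varphi=\bar Kw\ge0.
\]
By Proposition~\ref{prop:syl}, $\varphi$ vanishes at the exit of each chord and
$-(\varphi_t+\partial_s\varphi)=(|F|-\bar K|N|)w$. Equation \eqref{eq:ker} gives
$|F|\le|S|+|S|\bar K+\bar K|N|$. Hence
\begin{equation}\label{eq:sub}
-(\varphi_t+\partial_s\varphi)\le\min\big\{|F|w,\ |S|(w+\varphi)\big\}.
\end{equation}
Extend all functions by zero to $\R^d\times Y$, and define there
\[
f(z)=w_0(z)+\int_0^3\big((|N|+|F|)w(r)\big)(z_r)\,dr.
\]
Then $\|f\|_{L^2(\R^d\times Y)}\le C\|w_0\|$. Duhamel's formula for $w$ and the
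first bound in \eqref{eq:sub}, integrated up to the exit, show that
$(w+\varphi)(t,z)\le f(z_{-t})$ almost everywhere for $0\le t\le2$.

Now integrate the second bound in \eqref{eq:sub} along a whole chord. For almost
all $t_0\in(0,1)$ and $(x,y)\in\Gamma$, the value $\varphi(t_0,x,y)$ is at most
\[
\int_Y\bs(y,y')\int_0^1f\big(x-t_0\lambda'+t(\lambda-\lambda'),y'\big)\,dt\,dy'.
\]
On a face with normal $\nu$, the map $(x,t)\mapsto x+t(\lambda-\lambda')$ has
Jacobian $|(\lambda-\lambda')\cdot\nu|$. By the Cauchy--Schwarz inequality, the
$L^2$ norm of the inner integral over that face is at most
\[
|(\lambda-\lambda')\cdot\nu|^{-1/2}\,\|f(\cdot,y')\|_{L^2(\R^d)}.
\]
Minkowski's inequality, the hypothesis on \eqref{eq:trans}, and summation over
the faces give $\|\varphi(t_0)|_\Gamma\|\le C\|w_0\|$ for almost all $t_0$. The
left side is continuous in $t_0$, because $w$ is continuous in the graph norm of
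$A_0$. Letting $t_0\to0$ proves \eqref{eq:trb}. \qed

\end{document}
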